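# The Bordenave–Lelarge theorems by one summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave and Lelarge proved that local weak convergence of sparse graphs implies convergence of their adjacency and Laplacian spectral measures. They also identified the limit when the graphs converge to a Galton–Watson tree. We derive both theorems from one elementary inequality: in every finite graph, a diagonal resolvent entry is determined by the surrounding $r$-ball, up to an average error of $(\text{mean degree})/(r(\operatorname{Im}z)^2)$. The proof needs no bounded-degree case, no truncation, no rank inequality, no method of moments and no operator on an infinite graph.

## 1. Introduction

### The theorems

All graphs are simple. Fix $\alpha\in\{0,1\}$ and put $\Delta_G=A_G-\alpha D_G$, where $A_G$ is the adjacency matrix and $D_G$ is the diagonal matrix of degrees. For a graph $G$ on $n$ vertices, let $\bar d(G)$ be its mean degree and $\mu_G$ the empirical distribution of the eigenvalues of $\Delta_G$.

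Throughout, $z$ lies in the open upper half-plane $\mathbb C_+$ and $\eta=\operatorname{Im}z$. We write
$$R=(\Delta_G-z)^{-1},\qquad m_G(z)=\frac1n\operatorname{tr}R=\int\frac{d\mu_G(x)}{x-z}.$$
Since $\Delta_G$ is real symmetric, $\|R\|\le1/\eta$.

Let $B_r(G,o)$ be the rooted graph induced on the vertices within distance $r$ of $o$. Any function of the isomorphism class of $B_r(G,o)$ is continuous in the local topology on rooted, connected, locally finite graphs.

Let $G_n$ be a random graph on $n$ vertices, and write $\mu_n=\mu_{G_n}$ and $m_n=m_{G_n}$. We make two assumptions.

* **(R)** For independent uniform vertices $o_1,o_2$, the law of $((G_n,o_1),(G_n,o_2))$ converges weakly to $\rho\otimes\rho$ in the local topology.
* **(M)** $M:=\sup_n\mathbb E\,\bar d(G_n)<\infty$.

For deterministic graphs, (R) says exactly that $G_n$ has local weak limit $\rho$. Condition (M) is weaker than the uniform integrability of degrees assumed in [6].

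**Theorem A** ([6, Theorem 1]). *Under (R) and (M), there is a probability measure $\mu$ on $\mathbb R$ such that $\mathbb E\,L(\mu_n,\mu)\to0$, where $L$ is the Lévy distance. In particular, $\mu_n\to\mu$ weakly if the $G_n$ are deterministic.*

Let $N_*$ have law $F_*$ on $\{0,1,2,\dots\}$, with $0<\mathbb EN_*<\infty$. Let $N$ have law $F$, where $F(k-1)=kF_*(k)/\mathbb EN_*$. The Galton–Watson tree $T$ with *degree distribution* $F_*$ has offspring law $F_*$ at the root and $F$ at all other vertices.

Let $\mathcal H$ be the set of holomorphic maps $f:\mathbb C_+\to\mathbb C_+$ with $|f(z)|\le1/\eta$, with the topology of locally uniform convergence.

**Theorem B** ([6, Theorem 2]). *Assume (R) and (M), with $\rho$ the law of $T$. Assume also that $\mathbb EN_*^2<\infty$, or equivalently $\mathbb EN<\infty$.*

*(i) There is a unique law $Q$ on $\mathcal H$ such that, if $Y,Y_1,Y_2,\dots$ are i.i.d. with law $Q$ and independent of $N$, then, as random functions of $z$,*
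$$Y(z)\overset d=-\Big(z+\alpha(N+1)+\sum_{i=1}^NY_i(z)\Big)^{-1}.\tag{1}$$

*(ii) For every $z\in\mathbb C_+$, $m_n(z)\to\mathbb EX(z)$ in $L^1$. Here, with $N_*$ independent of the $Y_i$,*
$$X(z)=-\Big(z+\alpha N_*+\sum_{i=1}^{N_*}Y_i(z)\Big)^{-1}.$$

### Earlier results and proofs

The original proof [6] treats bounded degrees through Skorokhod representation and strong resolvent convergence, and then truncates. For bounded degrees the method of moments suffices, as in McKay [10] and Abért, Thom and Virág [1].

Later work strengthened Theorem A. Bordenave, Sen and Virág [8] removed the degree hypothesis for adjacency matrices, again by truncation. Bordenave [4, Proposition 2.2 and Theorem 2.5] proves essential self-adjointness for all unimodular graphs, and convergence in Kolmogorov distance. See also Salez's notes [11], and the survey [5] for general local operators. We do not reprove these extensions.

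The shortest earlier proof of Theorem A that I know has four steps:

1. Prove the bounded-degree case by moments and polynomial approximation.
2. Delete the edges at vertices of degree above $\ell$, and check that the new graphs converge locally.
3. Control the effect on the spectrum by the rank inequality, a consequence of eigenvalue interlacing.
4. Let $\ell\to\infty$.

Theorem B(ii) has required further work, namely the resolvent of an infinite tree, strong resolvent convergence and the Schur complement formula. Unbounded degrees are then handled in one of two ways. In [6], one proves that the solution of (1) is continuous in the degree law. Bordenave, Lelarge and Salez [7] instead prove essential self-adjointness, for $\alpha=0$.

### What is new

We replace these arguments by the following inequality, which I have not found in the literature.

**Proposition.** *For each $z\in\mathbb C_+$ and integer $r\ge1$, there is a function $f_r$ of rooted $r$-balls, with $|f_r|\le1/\eta$, such that every graph $G$ on $n$ vertices satisfies*
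$$\frac1n\sum_o\big|R_{oo}-f_r(B_r(G,o))\big|\le\frac{\bar d(G)}{r\eta^2}.\tag{2}$$

The only spectral fact used in its proof is $\|R\|\le1/\eta$. To deduce Theorems A and B we also use the Stieltjes continuity theorem and Vitali's theorem. Sections 2–4 contain the complete proofs.

The inequality also makes Theorem A quantitative. Let $\delta_r$ be the total variation distance between the laws of the $r$-balls at uniform roots of two finite graphs $G,H$. Then (2) gives at once
$$|m_G(z)-m_H(z)|\le\frac{2\delta_r}{\eta}+\frac{\bar d(G)+\bar d(H)}{r\eta^2}.$$
Section 5, which is not needed for the rest, uses the same method to remove the second-moment hypothesis from Theorem B.

Several ingredients are classical. The identity in the Lemma below is the discrete Green identity. Summing it over all radii is the idea behind Carleman's criterion for Jacobi matrices (see [2]), and a related flux argument appears in [7, §2.1]. The exchange of sums that proves (2) is the finite form of the mass transport principle [3]. The proof of Theorem B(i) in Section 4 is the known contraction argument of [6], in the pathwise form of [7, §2.2].

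## 2. Proof of the Proposition

Fix $z$ and $r$. Let $B$ be a finite graph with root $o$, in which every vertex $v$ is at distance $|v|\le r$ from $o$. Put $K=\Delta_B-z$. Call a complex function $g$ on the vertices of $B$ *admissible* if
$$|g(o)|\le1/\eta\qquad\text{and}\qquad(Kg)(u)=\mathbf 1_{u=o}\quad\text{whenever }|u|<r.$$
No equation is imposed at distance $r$. The *energy* of $g$ is
$$\mathcal E(g)=\sum_v\deg_B(v)\,|g(v)|^2.$$

**Lemma.** *If $g$ and $h$ are admissible, then*
$$|g(o)-h(o)|\le\frac{\mathcal E(g)+\mathcal E(h)}{2r}.$$

*Proof.* Let $\sum_{u\sim v}$ run over ordered pairs of neighbours. Then
$$\begin{aligned}
r\,\big(g(o)-h(o)\big)&=\sum_u(r-|u|)\,\big[g(u)(Kh)(u)-h(u)(Kg)(u)\big]\\
&=\sum_{u\sim v}(r-|u|)\,\big[g(u)h(v)-h(u)g(v)\big]\\
&=\sum_{u\sim v}(|v|-|u|)\,g(u)h(v).
\end{aligned}$$
The first line is admissibility. In the second, the diagonal of $K$ has cancelled. The third swaps $u$ and $v$ in the subtracted term. Each term of the last sum has modulus at most $\frac12(|g(u)|^2+|h(v)|^2)$. ∎

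The admissible functions form a closed set, and it contains column $o$ of $K^{-1}$. Those of bounded energy form a bounded set, because every vertex other than $o$ has positive degree. So there is an admissible $h$ of least energy. Choose one for each isomorphism class of $B$, and define $f_r(B)=h(o)$. Then $|f_r|\le1/\eta$, and the Lemma gives
$$|g(o)-f_r(B)|\le\frac{\mathcal E(g)}r\qquad\text{for every admissible }g.\tag{3}$$

Now let $G$ be a graph on $n$ vertices, and let $B=B_r(G,o)$. A vertex with $|u|<r$ has the same neighbours in $B$ as in $G$. Hence $v\mapsto R_{vo}$ is admissible on $B$. Summing (3) over $o$ gives
$$\sum_o\big|R_{oo}-f_r(B_r(G,o))\big|\le\frac1r\sum_v\deg_G(v)\sum_o|R_{vo}|^2\le\frac{n\,\bar d(G)}{r\eta^2},$$
since each row of $R$ has Euclidean norm at most $1/\eta$. This is (2). ∎

## 3. Proof of Theorem A

Fix $z$ and put
$$a_{n,r}=\frac1n\sum_of_r(B_r(G_n,o)),\qquad c_r=\int f_r(B_r(G,o))\,d\rho.$$
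Since $f_r$ is bounded and continuous, (R) gives
$$\mathbb E|a_{n,r}-c_r|^2=\mathbb E\Big[\big(f_r(B_r(G_n,o_1))-c_r\big)\overline{\big(f_r(B_r(G_n,o_2))-c_r\big)}\Big]\xrightarrow[n\to\infty]{}0.$$
By (2), therefore,
$$\limsup_{n\to\infty}\mathbb E|m_n(z)-c_r|\le\frac M{r\eta^2}.$$
It follows that $|c_r-c_s|\le M\eta^{-2}(1/r+1/s)$. So $(c_r)$ converges, and
$$m_n(z)\longrightarrow m(z):=\lim_{r\to\infty}c_r\qquad\text{in }L^1.\tag{4}$$

It remains to pass from transforms to measures. We use the Stieltjes continuity theorem [9]:

> Suppose the Stieltjes transforms of probability measures $\nu_n$ converge pointwise on $\mathbb C_+$ to $m$, and $i\eta\,m(i\eta)\to-1$ as $\eta\to\infty$. Then $m$ is the Stieltjes transform of a unique probability measure $\mu$, and $\nu_n\to\mu$ weakly.

To check the condition at infinity, note that $I+zR=\Delta_GR$ and $|R_{uv}|\le1/\eta$. These give $|1+zm_G(z)|\le2\bar d(G)/\eta$, and hence $|1+zm(z)|\le2M/\eta$. This finishes the proof for deterministic graphs.

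For random graphs, every subsequence has a further subsequence along which, almost surely, $m_n\to m$ on a countable dense subset of $\mathbb C_+$. The convergence then holds everywhere, because the $m_n$, and hence $m$, are $t^{-2}$-Lipschitz on each half-plane $\{\eta\ge t\}$. So $L(\mu_n,\mu)\to0$ almost surely along the further subsequence. Since $L\le1$, we conclude that $\mathbb EL(\mu_n,\mu)\to0$. ∎

## 4. Proof of Theorem B

On a rooted tree, consider the recursion
$$Y_v=-\Big(z+\alpha d_v+\sum_{w\text{ child of }v}Y_w\Big)^{-1},\tag{5}$$
where the integers $d_v$ are specified below. If the $Y_w$ lie in $\mathcal H$, then so does $Y_v$, because the bracket has imaginary part at least $\eta$. Let $Z_k$ be the size of generation $k$. Put $\eta_0=1+\mathbb EN$, so that $\eta_0\ge1$ and $\eta_0^2>\mathbb EN$.

**Part (i).** Take a Galton–Watson tree with offspring law $F$ at every vertex. Let $d_v$ be one plus the number of children of $v$. Assign arbitrary starting values in $\mathcal H$ to generation $r$, and run (5) up to the root. For two such assignments,
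$$|Y_v-Y_v'|=|Y_vY_v'|\,\Big|\sum_w(Y_w-Y'_w)\Big|\le\eta^{-2}\sum_w|Y_w-Y_w'|.$$
So the two root values differ by at most $2Z_r\eta^{-2r-1}$. Almost surely this tends to $0$ for all $\eta\ge\eta_0$, because $\sum_rZ_r\eta_0^{-2r}$ has finite mean.

A run started in a later generation is also a run started in generation $r$. Hence, almost surely, the root values converge on $\{\eta\ge\eta_0\}$ to a limit that does not depend on the starting values. By Vitali's theorem they converge locally uniformly on $\mathbb C_+$ to a holomorphic function $Y$ with $\operatorname{Im}Y\ge0$.

The same holds in the subtrees of the children of the root. Passing to the limit in (5) at the root shows that $Y\in\mathcal H$ and that its law $Q$ solves (1). If $P$ is any solution, then i.i.d. starting values with law $P$ give a root value with law $P$ for every $r$. Thus $P=Q$.

**Part (ii).** Take the tree $T$, with $d_v=\deg_T(v)$. Give generation $r+1$ i.i.d. starting values with law $Q$, and run (5) up to the root $o$. By (1), the children of $o$ carry i.i.d. values with law $Q$. So $Y_o$ has the law of $X$.

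Fix $z$ and define
$$g(o)=Y_o,\qquad g(w)=-Y_w\,g(v)\quad\text{for each child }w\text{ of }v.$$
For $|v|\le r$, equation (5) gives
$$\sum_{w\text{ child of }v}g(w)-(z+\alpha d_v)\,g(v)=\frac{g(v)}{Y_v}=\begin{cases}1,&v=o,\\-g(\text{parent of }v),&v\ne o.\end{cases}\tag{6}$$
So $g$ is admissible on $B_r(T,o)$. Taking expectations in (3) gives
$$|\mathbb EX(z)-c_r|\le\frac{\mathbb E\,\mathcal E(g)}r.\tag{7}$$

Suppose $\eta\ge\eta_0$. Since $|g(v)|\le\eta^{-|v|-1}$, an edge between generations $k-1$ and $k$ contributes at most $2\eta^{-2k}$ to the energy. Also $\mathbb EZ_k=\mathbb EN_*(\mathbb EN)^{k-1}$. Therefore
$$\mathbb E\,\mathcal E(g)\le2\sum_{k\ge1}\eta^{-2k}\,\mathbb EZ_k=\frac{2\,\mathbb EN_*}{\eta^2-\mathbb EN}.$$
Letting $r\to\infty$ in (7) gives $m(z)=\mathbb EX(z)$ for $\eta\ge\eta_0$. Both sides are holomorphic, so they agree on $\mathbb C_+$. Now (4) is the assertion of (ii). ∎

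*Remark.* Equation (1) is an identity of laws on $\mathcal H$, as in [6, §4.1]. Suppose a law $P$ on $\mathcal H$ satisfies it only for each $z$ separately. The proof of (i) then shows that $P$ has the same one-point marginals as $Q$, so (ii) holds for $P$ too.

## 5. Complement: the second moment is not needed

Bordenave and Lelarge remark that their proof of uniqueness in (1) needs $\mathbb EN_*^2<\infty$. The Lemma gives a proof without it.

**Theorem C.** *Theorem B holds without the hypothesis $\mathbb EN_*^2<\infty$.*

*Proof.* **Existence.** Let $\overline{\mathcal H}$ be the set of holomorphic $f$ on $\mathbb C_+$ with $\operatorname{Im}f\ge0$ and $|f|\le1/\eta$. It is compact and metrizable by Montel's theorem. So the laws on $\overline{\mathcal H}$ form a weakly compact convex set.

The right side of (1) defines a self-map of this set. Conditioning on $N$ and using dominated convergence shows that this map is continuous. By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. The fixed point is carried by $\mathcal H$, because the right side of (1) always lies in $\mathcal H$.

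**An energy bound.** Let $Q$ be any solution of (1), and construct $g$ as in Section 4. We claim that, for all $z$ and $r$,
$$\mathbb E\,\mathcal E(g)\le\mathbb EN_*/\eta^2.\tag{8}$$

By (5), $\operatorname{Im}Y_v=|Y_v|^2(\eta+\sum_w\operatorname{Im}Y_w)$. Iterating this from the root to generation $r$, and dropping the nonnegative remainder, gives
$$\eta\sum_{|v|\le r}|g(v)|^2\le\operatorname{Im}Y_o\le1/\eta.$$
So (8) follows by summation once we show that, for $0\le k\le r$,
$$\mathbb E\sum_{|v|=k}d_v\,|g(v)|^2=\mathbb E\sum_{|v|=k}d_o\,|g(v)|^2.\tag{9}$$

The case $k=0$ is trivial. For $k\ge1$, consider a path $o=v_0,\dots,v_k=v$. Put $s_j=z+\alpha d_{v_j}+\sum_wY_w$, where $w$ runs over the children of $v_j$ off the path. Let $J$ be the adjacency matrix of the path minus $\operatorname{diag}(s_0,\dots,s_k)$. It is invertible because every $\operatorname{Im}s_j$ is positive.

By (6), $J$ maps the vector $(g(v_j))_j$ to $(1,0,\dots,0)$. Cramer's rule gives $|g(v)|=1/|\det J|$. This is unchanged when $(s_0,\dots,s_k)$ is reversed.

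The expected number of paths from $o$ with degree sequence $(\ell_0,\dots,\ell_k)$ is
$$\ell_0F_*(\ell_0)\cdot\prod_{j=1}^{k-1}\big[(\ell_j-1)F(\ell_j-1)\big]\cdot F(\ell_k-1).$$
This is also unchanged by reversal, since $\ell_0F_*(\ell_0)=\mathbb EN_*\cdot F(\ell_0-1)$.

Given a path and its degrees, the values $Y_w$ at the off-path children are i.i.d. with law $Q$. There are $\ell_j-1$ of them at each end of the path and $\ell_j-2$ at each interior vertex. So reversing the degree sequence exchanges the two sides of (9). This proves (8).

**Uniqueness.** Let $Q,Q'$ be two solutions. Run the construction for both on the same tree, with independent starting values. The Lemma and (8) give
$$\mathbb E|Y_o(z)-Y_o'(z)|\le\frac{\mathbb EN_*}{r\eta^2}.$$

Choose $k\ge1$ with $F_*(k)>0$, and condition on $d_o=k$. The differences $\xi_i=Y_i(z)-Y'_i(z)$ at the $k$ children of $o$ are i.i.d. and bounded by $2/\eta$. By (5),
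$$\Big|\sum_{i=1}^k\xi_i\Big|=\frac{|Y_o-Y_o'|}{|Y_oY_o'|}\le\big(|z|+k+k/\eta\big)^2\,|Y_o-Y_o'|.$$
Hence, as $r\to\infty$,
$$k\,\mathbb E|\xi_1|^2+k(k-1)\,|\mathbb E\xi_1|^2=\mathbb E\Big|\sum_{i=1}^k\xi_i\Big|^2\longrightarrow0.$$

For each $r$, the pair $(Y_1,Y_1')$ is a coupling of $Q$ and $Q'$ that does not depend on $z$. We have shown that $Y_1(z)-Y_1'(z)\to0$ in $L^2$ for every $z$. So $Q$ and $Q'$ have the same finite-dimensional distributions, and $Q=Q'$.

**Identification of the limit.** By (7) and (8), $m(z)=\mathbb EX(z)$ for every $z\in\mathbb C_+$. Part (ii) follows from (4). ∎
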